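# A Chernoff–Savage Theorem for Nonparametric MANOVA in Componentwise Ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tests in componentwise ranks do not depend on the units of the endpoints and are meaningful for ordinal data. For one endpoint this invariance costs nothing, since the normal scores test is never less efficient than the $t$-test. For several endpoints it has been known since the 1960s that Wilcoxon and normal scores can be arbitrarily inefficient. We recover the guarantee by choosing the scores of all endpoints jointly from the pooled ranks. The resulting permutation test has no tuning parameter. For every error density with finite variance and Fisher information, its generalized-variance efficiency relative to Wilks' $\Lambda$ is at least one. Its limiting average power over every Mahalanobis ball of alternatives is at least that of Wilks' test. We also prove that the averaging cannot be removed: with two or more endpoints, every test in componentwise ranks has worst-case efficiency zero in single directions. A studentized version carries the guarantee over to a test that is valid in heteroscedastic factorial designs.

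*Keywords:* Factorial Designs; Permutation Tests; Pitman Efficiency; Rank-based Methods.

## 1 Motivation and Introduction

The outcome of a classical MANOVA changes when one endpoint is rescaled nonlinearly, and for ordinal endpoints no scale is distinguished. Procedures in componentwise ranks avoid this problem (Puri and Sen, 1971). Extending the univariate work of Brunner et al. (2017), Dobler, Friedrich and Pauly (2017) developed such a procedure for general factorial designs; see also Dobler et al. (2026). Their theory establishes validity and consistency. It leaves open whether one can replace Wilks' $\Lambda$ by a rank test without risking a severe loss of power.

For one endpoint the answer is classical. Under shift alternatives, the Pitman efficiency relative to the $t$-test is at least $0.864$ for the Wilcoxon test (Hodges and Lehmann, 1956) and at least $1$ for normal scores (Chernoff and Savage, 1958).

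For several endpoints, the known answers are of two kinds. *First*, the standard componentwise procedures fail. Bickel (1964) showed that the Wilcoxon-based estimator can have arbitrarily small efficiency in terms of generalized variance, even for normal data in dimension three; see Bickel (1965) for tests. Bhattacharyya (1967) showed that the multivariate normal scores test can have efficiency arbitrarily close to zero in some direction.

*Second*, efficiency bounds hold for other notions of rank. Hallin and Paindaveine (2002) obtained them for pseudo-Mahalanobis ranks under elliptical symmetry. For optimal transport ranks (Hallin et al., 2023), Deb et al. (2021) obtained them in elliptical and independent component models; see also Huang and Sen (2025). These ranks use the metric structure of the data, so they give up invariance under monotone changes of units.

The present paper determines which guarantee is compatible with this invariance.

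1. We construct a test in componentwise ranks whose efficiency relative to the classical MANOVA tests is **at least one in Bickel's generalized-variance sense**. This holds in every dimension and for every density with finite variance and Fisher information. It implies dominance in average local power.
2. We show that **no test in componentwise ranks has a positive efficiency bound in every direction**. This holds even for Gaussian copulas, and even if the copula and the shift are known.
3. We extend the first result to a test that remains valid when the groups have different distributions.

The criterion which defines our scores is a rank version of the multivariate Box–Cox likelihood (Andrews et al., 1971; Hothorn, 2024), with the Jacobian replaced by a product of spacings (Cheng and Amin, 1983; Ranneby, 1984). Jensen's inequality was used for the univariate theorem by Gastwirth and Wolff (1968). What is new here is the efficiency bound, and the asymptotic theory of the unrestricted maximizer without a Gaussian copula assumption.

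Section 2 introduces the model and the test. Section 3 contains the main results, and Section 4 treats heterogeneous groups. Examples and a discussion follow in Sections 5 and 6. The proofs are collected in Appendices A–C.

## 2 Statistical Model

Let $\mathbf X_1,\dots,\mathbf X_N$ be independent random vectors in $\mathbb R^d$, $d\ge2$. Observation $k$ belongs to group $i(k)\in\{1,\dots,a\}$. Group $i$ has $n_i$ members and distribution $P_i$ with marginals $F_{ij}$. The effect of interest is described by a matrix $\mathbf H\in\mathbb R^{q\times a}$ of rank $q\geq1$ with $\mathbf H\mathbf 1_a=\mathbf 0$. This covers one-way layouts as well as main and interaction effects.

Let $R_{kj}$ be the rank of $X_{kj}$ among $X_{1j},\dots,X_{Nj}$, with ties broken at random. By a *rank test* we mean any, possibly randomized, test which depends on the data only through $(R_{kj})$.

A *score system* $s$ consists of numbers $s_j(1)<\dots<s_j(N)$, $j=1,\dots,d$, with $\sum_r s_j(r)=0$ and $\sum_r s_j(r)^2=N$. It yields the scored data and their covariance matrix,
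$$\mathbf Y_k=(s_j(R_{kj}))_{j=1}^d,\qquad \mathbf S=\frac1N\sum_{k=1}^N\mathbf Y_k\mathbf Y_k'.$$
We choose $\widehat s$ to maximize
$$\Psi_N(s)=\sum_{j=1}^d\frac1{N-1}\sum_{r=1}^{N-1}\log\big\{(N-1)\big(s_j(r+1)-s_j(r)\big)\big\}-\frac12\log\det\mathbf S. \tag{1}$$
If there is no finite maximum, we use standardized ranks. If there are several maximizers, we select one by a rule which depends only on the unordered set of rank vectors.

Let $\bar{\mathbf Y}\in\mathbb R^{ad}$ stack the group means of the data scored with $\widehat s$. Put $\boldsymbol\Lambda_N=\operatorname{diag}(n_i/N)$ and $\mathbf B_N=(\mathbf H\boldsymbol\Lambda_N^{-1}\mathbf H')^{-1/2}\mathbf H$. The test statistic is
$$T_N=N\,\bar{\mathbf Y}'(\mathbf B_N'\mathbf B_N\otimes\mathbf S^{+})\bar{\mathbf Y}.$$
In the one-way layout this is $N$ times Pillai's trace of the scored data.

Let $\varphi_N$ be the level $\alpha\in(0,1)$ permutation test in $T_N$, randomized at the critical value. The scores do not involve the group labels, so they are computed only once. Under $P_1=\dots=P_a$ the rank vectors are exchangeable. Hence $\varphi_N$ has exact level $\alpha$ for all sample sizes and distributions, including ordinal ones.

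To describe the limit of $\widehat s$, let $\mathbf X$ have a density $f$ with marginal distribution functions $F_j$, and let $\mathbf U=(F_j(X_j))_{j=1}^d$. For a nondecreasing square integrable function $Q_j$ on $(0,1)$, put
$$\mathcal E(Q_j)=\int_0^1\log Q_j'(u)\,du\in[-\infty,\infty),$$
where $Q_j'$ is the almost everywhere derivative. If $Q=(Q_1,\dots,Q_d)$ has all $\mathcal E(Q_j)>-\infty$, we write $Q(\mathbf U)=(Q_j(U_j))_j$ and define
$$\mathbf V(Q)=\operatorname{Cov}Q(\mathbf U),\qquad \Psi(Q)=\sum_{j=1}^d\mathcal E(Q_j)-\frac12\log\det\mathbf V(Q).$$
The matrix $\mathbf V(Q)$ is nonsingular, because the $Q_j$ are strictly increasing and $\mathbf U$ has a density. The value $\Psi(Q)$ is unchanged by increasing affine transformations of the $Q_j$.

Let $\Psi^*=\sup_Q\Psi(Q)$, and let $\mathcal Q^*$ be the set of maximizers with $\int Q_j=0$ and $\int Q_j^2=1$. Both depend only on the copula of $f$. For smooth $Q$, the value $-\Psi(Q)$ is, up to a constant, the Kullback–Leibler divergence of $Q(\mathbf U)$ from the normal law with the same first two moments. Thus the scores make the endpoints as *jointly* normal as possible.

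## 3 Asymptotic Properties and Efficiency

**Condition 1.** $n_i/N\to\lambda_i\in(0,1)$ for $i=1,\dots,a$.

**Condition 2.** The density $f$ has finite Fisher information, that is, $\sqrt f\in W^{1,2}(\mathbb R^d)$.

Write $\boldsymbol\ell=-\nabla f/f$ and $\boldsymbol{\mathcal I}=E[\boldsymbol\ell(\mathbf X)\boldsymbol\ell(\mathbf X)']$. Let $\boldsymbol\Lambda$ and $\mathbf B$ be the limits of $\boldsymbol\Lambda_N$ and $\mathbf B_N$. We consider the usual local alternatives, under which $P_i$ has density $f(\cdot-\boldsymbol\theta_i/\sqrt N)$. Expectations under them are denoted by $E_{\boldsymbol\theta}$.

The tested effect is $\boldsymbol\eta=(\boldsymbol\eta_1',\dots,\boldsymbol\eta_q')'=(\mathbf B\otimes\mathbf I_d)\boldsymbol\theta$. Put
$$\delta(\boldsymbol\eta;\mathbf J)=\sum_{l=1}^q\boldsymbol\eta_l'\mathbf J\boldsymbol\eta_l,\qquad \pi(\delta)=P\big(\chi^2_{qd}(\delta)>\chi^2_{qd,1-\alpha}\big).$$
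If $f$ has a finite covariance matrix $\boldsymbol\Sigma$, the tests of Wilks, Lawley–Hotelling and Pillai all have limiting power $\pi(\delta(\boldsymbol\eta;\boldsymbol\Sigma^{-1}))$. For scores $Q$, the counterpart of $\boldsymbol\Sigma^{-1}$ is
$$\mathbf J(Q)=\boldsymbol\Gamma(Q)'\mathbf V(Q)^{-1}\boldsymbol\Gamma(Q),\qquad \boldsymbol\Gamma(Q)=E[Q(\mathbf U)\boldsymbol\ell(\mathbf X)'].$$
This is the covariance matrix of the projection of $\boldsymbol\ell(\mathbf X)$ on $Q(\mathbf U)$, so $\mathbf J(Q)\preceq\boldsymbol{\mathcal I}$. Let $\mathcal J$ be the closure of $\{\mathbf J(Q):Q\in\mathcal Q^*\}$.

Our first result requires neither moments nor uniqueness of the maximizer.

**Theorem 1.** *Suppose Conditions 1 and 2 hold.*

*(a) $\Psi^*$ is finite and $\mathcal Q^*$ is not empty. Almost surely under i.i.d. sampling from $f$, the maximum of (1) is attained for all large $N$, and the $L^2$-distance of $u\mapsto(\widehat s_j(\lceil Nu\rceil))_j$ from $\mathcal Q^*$ tends to zero.*

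*(b) There are random positive semidefinite matrices $\mathbf J_N$, not depending on $\boldsymbol\theta$, whose distance from $\mathcal J$ tends to zero almost surely, such that for every $\boldsymbol\theta$*
$$E_{\boldsymbol\theta}\varphi_N-E\,\pi\big(\delta(\boldsymbol\eta;\mathbf J_N)\big)\longrightarrow0 .$$

In particular, the rejection probability tends to $\alpha$ if $\boldsymbol\eta=\mathbf 0$.

Now let $Q^0=(F_1^{-1},\dots,F_d^{-1})$ be the scores which reproduce the original units, and define
$$\operatorname{eff}(f)=\exp\Big\{\frac2d\big(\Psi^*-\Psi(Q^0)\big)\Big\}.$$
The following is our main theorem.

**Theorem 2.** *Suppose Conditions 1 and 2 hold and $f$ has a finite covariance matrix $\boldsymbol\Sigma$.*

*(a) Every $\mathbf J\in\mathcal J$ satisfies*
$$\det(\boldsymbol\Sigma\mathbf J)^{1/d}\ \ge\ \operatorname{eff}(f)\ \ge\ 1 .$$

*(b) Let $\Pi$ be a distribution on $\mathbb R^{qd}$ whose density is a nonincreasing function of $\delta(\boldsymbol\eta;\boldsymbol\Sigma^{-1})$. Let $\boldsymbol\theta(\boldsymbol\eta)$ be any measurable choice of shifts with effect $\boldsymbol\eta$. Then*
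$$\liminf_{N\to\infty}\int E_{\boldsymbol\theta(\boldsymbol\eta)}\varphi_N\,d\Pi(\boldsymbol\eta)\ \ge\ \int\pi\big(\operatorname{eff}(f)\,\delta(\boldsymbol\eta;\boldsymbol\Sigma^{-1})\big)\,d\Pi(\boldsymbol\eta).$$

The right-hand side is the limiting average power of Wilks' test with $\operatorname{eff}(f)\,N$ observations. The admissible $\Pi$ include the uniform distribution on any Mahalanobis ball and all normal laws $N(\mathbf 0,\sigma^2\mathbf I_q\otimes\boldsymbol\Sigma)$. The gain is strict unless the original units already maximize $\Psi$. The constant $1$ is attained at normal distributions.

The theorem also controls the directional Pitman efficiency $\mathrm{ARE}(\boldsymbol\eta)=\delta(\boldsymbol\eta;\mathbf J)/\delta(\boldsymbol\eta;\boldsymbol\Sigma^{-1})$.

**Corollary 1.** *Under the assumptions of Theorem 2, let $\mathbf J\in\mathcal J$.*

*(a) If $(\mathbf I_q\otimes\boldsymbol\Sigma^{-1/2})\boldsymbol\eta$ is uniform on the unit sphere, then $E\,\mathrm{ARE}(\boldsymbol\eta)\ge1$, and $P(\mathrm{ARE}(\boldsymbol\eta)\le t)\le t^{qd/2}$ for all $t>0$.*

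*(b) For every $\boldsymbol\eta\neq\mathbf 0$ we have $\mathrm{ARE}(\boldsymbol\eta)\ge\kappa/\det(\boldsymbol\Sigma\boldsymbol{\mathcal I})$, where $\kappa\ge1$ is the smallest eigenvalue of $\boldsymbol\Sigma\boldsymbol{\mathcal I}$.*

The bound in (b) is affine invariant. It therefore does not deteriorate as the correlations become extreme, which is what happens in Bickel's normal example. However, no rank test admits a directional bound that is free of $f$.

**Theorem 3.** *Suppose Condition 1 holds, and let $K<\infty$ and $\varepsilon>0$. There exist a vector $\boldsymbol\theta$ and smooth positive densities $f_1,\dots,f_M$, with a common Gaussian copula, finite Fisher information and finite covariance matrices $\boldsymbol\Sigma_l$, such that*

*(i) $\delta(\boldsymbol\eta;\boldsymbol\Sigma_l^{-1})\ge K$ for $l=1,\dots,M$;*

*(ii) every sequence of rank tests $\psi_N$ which has asymptotic level $\alpha$ under i.i.d. sampling from this copula satisfies*
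$$\limsup_{N\to\infty}\ \min_{l\le M}E_{f_l,\boldsymbol\theta}\,\psi_N\le\alpha+\varepsilon .$$

Thus every rank test is nearly powerless at some alternative where Wilks' test has power close to one. This explains why Theorem 2 concerns an average over directions.

## 4 Deduced Inference Procedures

In factorial designs the groups need not be exchangeable under the null hypothesis. We therefore consider arbitrary fixed $P_1,\dots,P_a$ and the hypothesis of Akritas et al. (1997) in every component,
$$H_0^F:\ \mathbf H\,(F_{1j},\dots,F_{aj})'\equiv\mathbf 0,\qquad j=1,\dots,d .$$
It leaves the copulas and the untested effects unrestricted. As in Dobler, Friedrich and Pauly (2017), the reference distribution is the unweighted mixture $G=a^{-1}\sum_iP_i$, with marginals $G_j$.

Let $m=m_N\to\infty$ with $m/N\to0$. Draw $m$ group labels independently and uniformly, and for each label set aside an unused observation of that group. This pilot sample is i.i.d. from $G$. Compute $\widehat s$ from it, let $\widehat G_j$ be its marginal empirical distribution functions, and put
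$$\widehat h_j(x)=\widehat s_j\big(\max\{1,m\widehat G_j(x)\}\big),\qquad p_{ij}=\int\widehat h_j\,dF_{ij}.$$

Transform the remaining $\tilde n_i$ observations of group $i$ by $\widehat h$. Let $\widehat{\mathbf p}_i$ and $\widehat{\mathbf V}_i$ be their mean and covariance matrix. With $\mathbf C=\mathbf H\otimes\mathbf I_d$, define
$$W_N(\mathbf z)=(\mathbf C\widehat{\mathbf p}-\mathbf z)'\big\{\mathbf C\operatorname{diag}(\widehat{\mathbf V}_i/\tilde n_i)\,\mathbf C'\big\}^{+}(\mathbf C\widehat{\mathbf p}-\mathbf z)$$
and $\widetilde\varphi_N=\mathbb 1\{W_N(\mathbf 0)>\chi^2_{qd,1-\alpha}\}$. For continuous data this is again a rank test.

**Theorem 4.** *Suppose Condition 1 holds.*

*(a) If $P_1,\dots,P_a$ are fixed and their densities satisfy Condition 2, then $W_N(\mathbf C\mathbf p)$ converges in distribution to $\chi^2_{qd}$. In particular, $\widetilde\varphi_N$ is asymptotically exact under $H_0^F$.*

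*(b) Theorems 1(b) and 2(b) remain true with $\widetilde\varphi_N$ in place of $\varphi_N$.*

Part (a) also gives confidence ellipsoids for $\mathbf C\mathbf p$. If $\mathcal Q^*=\{Q\}$ for the distribution $G$, the proof shows that $p_{ij}$ converges in probability to $\int Q_j(G_j)\,dF_{ij}$. This limit is a scored version of the unweighted Mann–Whitney effect $\int G_j\,dF_{ij}$. It does not depend on the sample sizes and orders the groups transitively.

## 5 Examples

**Gaussian copulas.** Since $\mathcal Q^*$ depends only on the copula, we may take $f$ normal. Then $\mathbf J(Q)\preceq\boldsymbol{\mathcal I}=\boldsymbol\Sigma^{-1}$ and Theorem 2(a) force $\mathbf J(Q)=\boldsymbol{\mathcal I}$ for $Q\in\mathcal Q^*$. Hence the $Q_j(U_j)$ span the same space as the components of $\boldsymbol\ell(\mathbf X)$, so they are affine in $\mathbf X$. It follows that $Q_j=\Phi^{-1}$. For Gaussian copulas, including independence, our scores thus converge to normal scores.

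**Multivariate $t$ distributions.** With $\nu>2$ degrees of freedom,
$$\boldsymbol\Sigma\boldsymbol{\mathcal I}=\frac{\nu(\nu+d)}{(\nu-2)(\nu+d+2)}\,\mathbf I_d .$$
For $d=3$ and $\nu=10$, Corollary 1(b) gives $\mathrm{ARE}\ge(12/13)^2>0.85$ in every direction and for every scatter matrix.

**Normal scores do not satisfy Theorem 2.** Let $X_1,X_2$ be logistic and $\xi$ standard normal, all independent, and put $X_3=X_1+X_2+t\xi$. Take $Q_j=\Phi^{-1}$ and let $t\to0$. Then $\det\boldsymbol\Sigma\to0$. The matrix $\boldsymbol\Gamma(Q)$ stays bounded, because it is diagonal and the marginal Fisher informations are bounded (see Appendix A.3).

The limit of $\mathbf V(Q)$ is nonsingular. Otherwise the smooth normalizing transformations $h_j$ of $X_1$, $X_2$ and $X_1+X_2$ would satisfy $h_3(x+y)=c_1h_1(x)+c_2h_2(y)$. This would give $h_3''=0$ and make $X_1+X_2$ normal. Hence $\det(\boldsymbol\Sigma\mathbf J(Q))\to0$.

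## 6 Conclusions and Discussion

Invariance under monotone changes of units need not cost any efficiency on average over directions. In single directions, the worst-case loss is unbounded for every invariant test.

The criterion (1) is not concave. However,
$$-\log\det\mathbf S=\max_{\boldsymbol\Omega\succ0}\{\log\det\boldsymbol\Omega-\operatorname{tr}(\boldsymbol\Omega\mathbf S)+d\}.$$
For fixed $\boldsymbol\Omega$, the problem is concave in the centered scores once the variance normalization is dropped. The non-concave part is therefore a search over a $d\times d$ matrix. The proofs only use that $\widehat s$ comes within $o(1)$ of the global maximum. They do not cover arbitrary local maxima.

The efficiency results are asymptotic, with fixed $d$ and local shift alternatives. We have not studied small sample power numerically. The hypothesis $H_0^F$ is also narrower than the corresponding hypothesis in Mann–Whitney effects, for which Dobler, Friedrich and Pauly (2017) provide tests.

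## Appendix A: Proofs of Theorems 1 and 2

### A.1 Auxiliary results

For a score system $s$, let $\bar s_j(u)=s_j(\lceil Nu\rceil)$. Let $\tilde s_j$ interpolate the points $((r-1)/(N-1),s_j(r))$ linearly. Then
$$\Psi_N(s)=\sum_j\mathcal E(\tilde s_j)-\tfrac12\log\det\mathbf S,\qquad \int\tilde s_j^2\le2,$$
and $\bar s_j(u-2/N)\le\tilde s_j(u)\le\bar s_j(u+2/N)$ whenever these terms are defined. We write $|A|$ for Lebesgue measure.

**Lemma 1.** *Consider nondecreasing functions $Q$ on $(0,1)$ with $\int Q^2\le2$.*

*(a) For Borel sets $A\subset(0,1)$,*
$$\int_A\log Q'\le\omega(A):=-|A|\log|A|-\int_A\log\{u(1-u)\}\,du .$$
*Here $\omega(A)\le3$, and $\omega(A)\to0$ as $|A|\to0$.*

*(b) If $Q_n\to Q$ at the continuity points of $Q$, then $\limsup_n\mathcal E(Q_n)\le\mathcal E(Q)$.*

*Proof.* (a) Monotonicity gives $Q(u)^2\le2/\min(u,1-u)$. Integration by parts yields
$$\int u(1-u)Q'(u)\,du\le\int u(1-u)\,dQ(u)=\int(2u-1)Q(u)\,du\le1 .$$
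Apply Jensen's inequality to $u(1-u)Q'(u)$ on $A$.

(b) Partition an interval $[b,c]\subset(0,1)$, with all endpoints at continuity points of $Q$. Let $g$ equal the difference quotient of $Q$ on each cell. By (a) and Jensen's inequality on the cells,
$$\limsup_n\mathcal E(Q_n)\le\omega\big((0,1)\setminus[b,c]\big)+\int_b^c\log g .$$
As the mesh tends to zero, $g\to Q'$ almost everywhere. Since $\int g$ is fixed, the positive parts of $\log g$ are uniformly integrable. By Fatou's lemma we may replace $g$ by $Q'$ in the bound. Finally, let $b\to0$ and $c\to1$. ∎

Let $\mathbf X_1,\mathbf X_2,\dots$ be i.i.d. from $f$, with law $P$ and empirical measures $\mathbb P_N$. Call a Borel set *monotone* if, after reversing some coordinate axes, it contains with each point all coordinatewise smaller points.

Almost surely, $\mathbb P_N\to P$ uniformly over monotone sets (cf. Blum, 1955). Indeed, cut a large cube into $n^d$ congruent half-open cells. A monotone set splits at most one cell on each diagonal, hence at most $dn^{d-1}$ cells. Their total $P$-measure tends to zero uniformly, by absolute continuity. The strong law applies to the finitely many cells.

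Until the end of A.2 we fix a sample path with this property. We also require that it has no ties, and that the empirical law of $(\mathbf X_k,\boldsymbol\ell(\mathbf X_k))$ converges weakly together with the second moments of $\boldsymbol\ell$. Almost all paths qualify. Constants may depend on the path.

Call an open interval $I$ *$j$-regular* if $f>0$ almost everywhere on $I\times Z$ for some $Z\subset\mathbb R^{d-1}$ of positive measure. Here $I$ refers to coordinate $j$. Since $f\in W^{1,1}$, it has a version which is continuous on almost every line parallel to the $j$-th axis. So, up to a null set, $\{f>0\}$ is a countable union of such products with rational $I$. Consequently, the open intervals $F_j(I)$ with $j$-regular $I$ cover almost all of $(0,1)$.

**Lemma 2.** *Let $x_0<x_1$ lie in a $j$-regular interval. There is $c>0$ such that, for all large $N$ and all monotone functions $g_1,\dots,g_d:\mathbb R\to\mathbb R$ of either direction,*
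$$\frac1N\sum_{k=1}^N\Big(\sum_{l=1}^dg_l(X_{kl})\Big)^2\ge c\,\big(g_j(x_1)-g_j(x_0)\big)^2 .$$

*Proof.* Otherwise, along a subsequence, there are functions $w_N(\mathbf x)=\sum_lg_{lN}(x_l)$ with $|g_{jN}(x_1)-g_{jN}(x_0)|=1$ and $\int w_N^2\,d\mathbb P_N\to0$. The sets $\{w_N>\varepsilon\}$ and $\{w_N<-\varepsilon\}$ are monotone, so $w_N\to0$ in $P$-probability. Along a further subsequence, $w_N\to0$ almost everywhere on $I\times Z$.

By Fubini's theorem there are $\mathbf z\in Z$ and $y_0<x_0<x_1<y_1$ such that $w_N(y_0,\mathbf z)\to0$ and $w_N(y_1,\mathbf z)\to0$. Hence $g_{jN}(y_1)-g_{jN}(y_0)\to0$. By monotonicity, this contradicts the normalization. ∎

**Lemma 3.** *For all large $N$, the criterion $\Psi_N$ is finite, is bounded above uniformly in $N$, and attains its maximum. For each $K$, the smallest eigenvalue of $\mathbf S$ is bounded away from zero and the $\mathcal E(\tilde s_j)$ are bounded on $\{s:\Psi_N(s)\ge-K\}$, uniformly in large $N$.*

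*Proof.* Put $\beta=1/(2d)$. For each $j$, choose finitely many disjoint compact intervals, each contained in $F_j(I)$ for a $j$-regular $I$, whose union $A_j$ has measure at least $1-\beta$. Let $\rho_j>0$ be the total increment of $\tilde s_j$ over these intervals. Since $A_j$ is compact in $(0,1)$, the $\rho_j$ are bounded above. Jensen's inequality on $A_j$ and Lemma 1(a) on its complement give
$$\mathcal E(\tilde s_j)\le|A_j|\log(\rho_j/|A_j|)+3\le C+(1-\beta)\log\rho_j. \tag{2}$$

Let $\widehat F_j$ be the marginal empirical distribution functions and $h_j(x)=s_j(\max\{1,N\widehat F_j(x)\})$, so that $h_j(X_{kj})=Y_{kj}$. For each chosen interval $[u_0,u_1]$, pick $x_0,x_1\in I$ with $F_j(x_0)<u_0<u_1<F_j(x_1)$. For large $N$ and all $s$,
$$h_j(x_1)-h_j(x_0)\ge\tilde s_j(u_1)-\tilde s_j(u_0).$$
Apply Lemma 2 with $g_l=t_lh_l$ to the finitely many intervals. This gives $\mathbf t'\mathbf S\mathbf t\ge c\max_jt_j^2\rho_j^2$ for all $\mathbf t\in\mathbb R^d$. Thus, with $\mathbf D=\operatorname{diag}(\rho_j)$ and a new constant $c$,
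$$\mathbf D^{-1}\mathbf S\mathbf D^{-1}\succeq c\,\mathbf I_d. \tag{3}$$

Since $S_{jj}=1$, the largest eigenvalue of this matrix is at least $\rho_{\min}^{-2}$, where $\rho_{\min}=\min_j\rho_j$. Hence $\det\mathbf S\ge c^{d-1}\rho_{\min}^{-2}\prod_j\rho_j^2$. Together with (2),
$$\Psi_N(s)\le C-\beta\sum_j\log\rho_j+\log\rho_{\min}\le C+\tfrac12\log\rho_{\min}.$$
So $\Psi_N$ is bounded above, and $\Psi_N\ge-K$ bounds $\rho_{\min}$ away from zero. By (3), the same holds for the eigenvalues of $\mathbf S$. Then $\sum_j\mathcal E(\tilde s_j)$ is bounded below, while each term is at most $3$.

For fixed $N$, all spacings are bounded above. On a superlevel set they are therefore also bounded away from zero. Superlevel sets are thus compact, and the maximum is attained. ∎

Put $\boldsymbol\Gamma_N=N^{-1}\sum_k\mathbf Y_k\boldsymbol\ell(\mathbf X_k)'$.

**Lemma 4.** *Suppose that, along a subsequence, score systems satisfy $\bar s_j\to Q_j$ almost everywhere, with nondecreasing $Q_j$. Then $\int Q_j=0$, and every limit point $\mathbf S_\infty$ of $\mathbf S$ satisfies $\mathbf S_\infty\succeq\operatorname{Cov}Q(\mathbf U)$. If the convergence also holds in $L^2$, then*
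$$\mathbf S\to\operatorname{Cov}Q(\mathbf U),\qquad\boldsymbol\Gamma_N\to\boldsymbol\Gamma(Q),\qquad\max_k|\mathbf Y_k|^2/N\to0 .$$

*Proof.* The means converge because the $\bar s_j$ are bounded in $L^2$. Let $k$ be uniform on $\{1,\dots,N\}$ and let $\xi$ be independent and uniform on $(0,1)$. Each $U_j^N=(R_{kj}-\xi)/N$ is exactly uniform, and $Y_{kj}=\bar s_j(U_j^N)$.

Since $\max_k|R_{kj}/N-F_j(X_{kj})|\to0$, the pair $(\mathbf U^N,\boldsymbol\ell(\mathbf X_k))$ converges in law to $(\mathbf U,\boldsymbol\ell(\mathbf X))$. Moreover, $Y_{kj}-Q_j(U_j^N)\to0$ in probability, and $Q_j$ is continuous almost everywhere. Thus $(\mathbf Y_k,\boldsymbol\ell(\mathbf X_k))$ converges in law to $(Q(\mathbf U),\boldsymbol\ell(\mathbf X))$.

Fatou's lemma gives the claim on $\mathbf S_\infty$. Under $L^2$-convergence the squares of both vectors are uniformly integrable, which gives the remaining claims. ∎

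### A.2 Proof of Theorem 1(a)

Take a standardized $Q$ with all $\mathcal E(Q_j)$ finite, and let $s_j$ be the standardization of $r\mapsto Q_j(r/(N+1))$. By monotonicity, $\sum_rQ_j(r/(N+1))^2\le(N+1)\int Q_j^2$. Together with almost everywhere convergence, this gives $\bar s_j\to Q_j$ in $L^2$. By Lemma 4, $\mathbf S\to\mathbf V(Q)$.

Jensen's inequality gives
$$\log\Big\{(N+1)\Big(Q_j\big(\tfrac{r+1}{N+1}\big)-Q_j\big(\tfrac r{N+1}\big)\Big)\Big\}\ge(N+1)\int_{r/(N+1)}^{(r+1)/(N+1)}\log Q_j' .$$
As $\log Q_j'$ is integrable, summation yields $\liminf\Psi_N(s)\ge\Psi(Q)$. Therefore $\liminf\Psi_N(\widehat s)\ge\Psi^*$. Linear $Q_j$ show that $\Psi^*>-\infty$, and Lemma 3 shows that $\Psi^*<\infty$.

Now take any subsequence. By Helly's theorem and Lemma 3, there is a further subsequence along which

- the step functions and the interpolants of $\widehat s$ converge to some $Q$ at its continuity points;
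- their entropies $\mathcal E$ converge to finite limits;
- $\mathbf S\to\mathbf S_\infty\succ0$.

Lemmas 1(b) and 4 then give
$$\Psi^*\le\lim\Psi_N(\widehat s)\le\sum_j\mathcal E(Q_j)-\tfrac12\log\det\mathbf S_\infty\le\Psi(Q)\le\Psi^* .$$
Thus $\det\mathbf V(Q)=\det\mathbf S_\infty$. Since $\mathbf V(Q)\preceq\mathbf S_\infty$, the two matrices coincide. In particular, $\int Q_j^2=1$. So $Q\in\mathcal Q^*$, and the step functions converge in $L^2$. ∎

### A.3 Proof of Theorem 1(b), Theorem 2 and Corollary 1

**Proof of Theorem 1(b).** We use the following consequence of Hoeffding's (1951) combinatorial central limit theorem. Let fixed vectors $\mathbf w_1,\dots,\mathbf w_N$ be allocated at random to the groups. Suppose that their empirical covariance matrix tends to $\mathbf K$ and that $\max_k|\mathbf w_k-\bar{\mathbf w}|^2/N\to0$. Then the group means satisfy
$$\sqrt N(\bar{\mathbf w}_i-\bar{\mathbf w})_{i=1}^a\ \xrightarrow{d}\ N\big(\mathbf 0,(\boldsymbol\Lambda^{-1}-\mathbf 1_a\mathbf 1_a')\otimes\mathbf K\big). \tag{4}$$

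A common shift affects neither the ranks nor $\boldsymbol\eta$. We may therefore replace $\boldsymbol\theta$ by a convergent sequence with $\sum_in_i\boldsymbol\theta_i=\mathbf 0$. Condition 2 implies differentiability in quadratic mean. By Theorem 7.2 of van der Vaart (1998), under $\boldsymbol\theta=\mathbf 0$ the likelihood ratio satisfies
$$\log L_N=\Delta_N-\frac{\tau^2}2+o_P(1),\qquad\Delta_N=\frac1{\sqrt N}\sum_k\boldsymbol\theta_{i(k)}'\boldsymbol\ell(\mathbf X_k),\qquad\tau^2=\sum_i\lambda_i\boldsymbol\theta_i'\boldsymbol{\mathcal I}\boldsymbol\theta_i .$$

Generate the null sample by allocating the first $N$ terms of an i.i.d. sequence $\mathcal X$ to the groups at random. Then $\widehat s$, $\mathbf S$ and $\mathbf J_N:=\boldsymbol\Gamma_N'\mathbf S^+\boldsymbol\Gamma_N$ are functions of $\mathcal X$.

Fix a path as in A.1. By A.2 and Lemma 4, every subsequence has a further one along which the scores converge in $L^2$ to some $Q\in\mathcal Q^*$ and $\mathbf J_N\to\mathbf J(Q)$. This proves the claim on the distance from $\mathcal J$.

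Along such a subsequence, apply (4) to $\mathbf w_k=(\mathbf Y_k',\boldsymbol\ell(\mathbf X_k)')'$. Put $\mathbf A_N=\sqrt N(\mathbf B_N\otimes\mathbf S^{-1/2})\bar{\mathbf Y}$, so that $T_N=|\mathbf A_N|^2$. Recall that $\mathbf B\mathbf 1_a=\mathbf 0$ and $\mathbf B\boldsymbol\Lambda^{-1}\mathbf B'=\mathbf I_q$. Conditionally on $\mathcal X$, the pair $(\mathbf A_N,\Delta_N)$ therefore converges to a centered normal pair $(\mathbf A,\Delta)$ with
$$\operatorname{Cov}\mathbf A=\mathbf I_{qd},\qquad\operatorname{Var}\Delta=\tau^2,\qquad\operatorname{Cov}(\mathbf A,\Delta)=\big(\mathbf I_q\otimes\mathbf V(Q)^{-1/2}\boldsymbol\Gamma(Q)\big)\boldsymbol\eta .$$
In particular, the permutation critical value tends to $\chi^2_{qd,1-\alpha}$. Tilting by $e^{\Delta-\tau^2/2}$ shifts $\mathbf A$ by $\operatorname{Cov}(\mathbf A,\Delta)$, whose squared length is $\delta(\boldsymbol\eta;\mathbf J(Q))$.

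Put $\varepsilon_K=1-E(e^{\Delta-\tau^2/2}\wedge K)$, which does not depend on $Q$. The subsequence argument shows that, almost surely,
$$\limsup_N\Big|E_{\mathbf 0}\big[\varphi_N\,(e^{\Delta_N-\tau^2/2}\wedge K)\mid\mathcal X\big]-\pi\big(\delta(\boldsymbol\eta;\mathbf J_N)\big)\Big|\le\varepsilon_K .$$
On the other hand,
$$0\le E_{\boldsymbol\theta}\varphi_N-E_{\mathbf 0}[\varphi_N(L_N\wedge K)]\le1-E_{\mathbf 0}(L_N\wedge K)\to\varepsilon_K .$$
Take expectations in the first bound, use the expansion of $L_N$, and let $K\to\infty$. ∎

**Proof of Theorem 2.** (a) Let $f_j$ be the marginal densities. Integrating $\nabla f\in L^1$ over the other coordinates gives
$$E[\ell_l(\mathbf X)\mid X_j]=0\quad(l\ne j),\qquad E[\ell_j(\mathbf X)\mid X_j]=-(f_j'/f_j)(X_j).$$
Hence $\boldsymbol\Gamma(Q)$ is diagonal, with entries $\gamma_j$, say.

The function $v_j=f_j\circ F_j^{-1}$ is the indefinite integral of $(f_j'/f_j)\circ F_j^{-1}\in L^2(0,1)$, and it vanishes at $0$ and $1$. By the Cauchy–Schwarz inequality, $v_j(u)=o(\sqrt{u(1-u)})$ at both ends. So $v_jQ_j$ vanishes there, and integration by parts gives
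$$\gamma_j=-\int_0^1Q_jv_j'\,du=\int v_j\,dQ_j\ge\int_0^1v_jQ_j'\,du .$$

We have $(F_j^{-1})'=1/v_j$ almost everywhere, so $\mathcal E(Q_j^0)=-\int\log v_j$. This is finite, because $f_j$ is bounded and has finite variance. Jensen's inequality now yields
$$\log\gamma_j\ge\mathcal E(Q_j)-\mathcal E(Q^0_j).$$
Since $\mathbf V(Q^0)=\boldsymbol\Sigma$, we obtain
$$\log\det\big(\boldsymbol\Sigma\mathbf J(Q)\big)=2\sum_j\log\gamma_j-\log\det\mathbf V(Q)+\log\det\mathbf V(Q^0)\ge2\big(\Psi(Q)-\Psi(Q^0)\big).$$
For $Q\in\mathcal Q^*$, the right-hand side equals $d\log\operatorname{eff}(f)$. It is nonnegative because $Q^0$ competes in the definition of $\Psi^*$. The inequality passes to the closure $\mathcal J$.

(b) Let $\mathbf J\in\mathcal J$ and $t>0$. By (a), the ellipsoid $\{\delta(\cdot\,;\mathbf J)\le t\}$ has at most the volume of $\{\operatorname{eff}(f)\,\delta(\cdot\,;\boldsymbol\Sigma^{-1})\le t\}$. The latter is a centered Mahalanobis ball, so it has the largest $\Pi$-probability among all sets of its volume.

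Thus, under $\Pi$, the variable $\delta(\boldsymbol\eta;\mathbf J)$ is stochastically at least as large as $\operatorname{eff}(f)\,\delta(\boldsymbol\eta;\boldsymbol\Sigma^{-1})$. Since $\pi$ is increasing, $\int\pi(\delta(\boldsymbol\eta;\mathbf J))\,d\Pi$ is at least the asserted bound. This integral is continuous in $\mathbf J$, and $\mathcal J$ is compact. Theorem 1(b) and bounded convergence finish the proof. ∎

**Proof of Corollary 1.** (a) Computing the volume of $\{\delta(\cdot\,;\mathbf J)\le1\}$ in polar coordinates gives
$$E\,\mathrm{ARE}(\boldsymbol\eta)^{-qd/2}=\det(\boldsymbol\Sigma\mathbf J)^{-q/2}\le1 .$$
Apply the inequalities of Jensen and Markov.

(b) Since $\mathbf J\preceq\boldsymbol{\mathcal I}$, each ordered eigenvalue of $\boldsymbol\Sigma\mathbf J$ is at most the corresponding one of $\boldsymbol\Sigma\boldsymbol{\mathcal I}$. So the $d-1$ largest have product at most $\det(\boldsymbol\Sigma\boldsymbol{\mathcal I})/\kappa$, while all $d$ have product at least one. The bound $\kappa\ge1$ is the Cramér–Rao inequality. ∎

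## Appendix B: Proof of Theorem 3

The idea is to hide the shift in an oscillation of unknown frequency, and then to apply the usual second moment bound to a mixture of alternatives.

**Construction.** Fix $M\in\mathbb N$ and $t\in(0,1)$, and put $\rho=\sqrt{1-t^2}$. Let $Z_2,\dots,Z_d,\xi$ be independent standard normal variables and $Z_1=\rho Z_2+t\xi$. Write $\mathbf R=\operatorname{Cov}\mathbf Z$. For $l=1,\dots,M$ define
$$b_l=1+\frac lM,\qquad\nu_l=\frac{b_l}t,\qquad g_l(z)=\int_0^z\frac{dx}{2+\sqrt3\cos(\nu_lx)} .$$
Let $f_l$ be the density of $(Z_1,g_l(Z_2),Z_3,\dots,Z_d)'$. All $f_l$ are smooth and positive and have the copula of $\mathbf Z$.

The integrand has mean one over a period, so $|g_l(z)-z|\le2\pi/\nu_l\le2\pi t$. Hence $X_1-X_2$ has standard deviation at most $(\sqrt2+2\pi)t\le8t$ under $f_l$.

Put $\sigma=8\sqrt K$, $\boldsymbol\vartheta=\sigma t\,(2,1,0,\dots,0)'$ and $\mathbf c=\boldsymbol\Lambda^{-1}\mathbf B'(1,0,\dots,0)'$. Take $\boldsymbol\theta_i=c_i\boldsymbol\vartheta$. Then $\sum_i\lambda_ic_i^2=1$, and the Cauchy–Schwarz inequality gives
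$$\delta(\boldsymbol\eta;\boldsymbol\Sigma_l^{-1})=\boldsymbol\vartheta'\boldsymbol\Sigma_l^{-1}\boldsymbol\vartheta\ge\frac{(\vartheta_1-\vartheta_2)^2}{\operatorname{Var}(X_1-X_2)}\ge K .$$
This proves (i).

**Scores.** In terms of $\mathbf Z$, the location score of $f_l$ has components
$$\ell_j=(\mathbf R^{-1}\mathbf Z)_j\quad(j\neq2),\qquad\ell_2=\big(2+\sqrt3\cos(\nu_lZ_2)\big)(\mathbf R^{-1}\mathbf Z)_2+\sqrt3\,\nu_l\sin(\nu_lZ_2).$$
In particular, the Fisher information is finite. We have
$$(\mathbf R^{-1}\mathbf Z)_1+(\mathbf R^{-1}\mathbf Z)_2=\frac{Z_1+Z_2}{1+\rho},\qquad(\mathbf R^{-1}\mathbf Z)_2=Z_2-\frac{\rho\,\xi}t .$$
Therefore
$$\zeta_l:=\boldsymbol\vartheta'\boldsymbol\ell=\sqrt3\,\sigma\big(b_l\sin(\nu_lZ_2)-\rho\,\xi\cos(\nu_lZ_2)\big)+r_l,$$
where $r_l\to0$ in $L^2$ as $t\to0$.

Put $K_{ll'}=E\zeta_l\zeta_{l'}$. As $t\to0$, all frequencies and their nonzero differences diverge. Hence $K_{ll'}\to0$ for $l\ne l'$, and $K_{ll}\to\frac32\sigma^2(1+b_l^2)\le8\sigma^2$.

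**Testing bound.** A rank test is unchanged when $g_l^{-1}$ is applied to the second component. After this transformation, all $M$ models share the null distribution $N(\mathbf 0,\mathbf R)^{\otimes N}$. Under it, their likelihood ratios satisfy
$$\log L_{Nl}=\frac1{\sqrt N}\sum_kc_{i(k)}\zeta_l(\mathbf Z_k)-\frac{K_{ll}}2+o_P(1).$$
So $\bar L_N=M^{-1}\sum_lL_{Nl}$ converges in law to $\bar L=M^{-1}\sum_l\exp(\Delta_l-K_{ll}/2)$, where $(\Delta_l)$ is centered normal with covariances $K_{ll'}$. Since $E\bar L_N=E\bar L=1$, the sequence is uniformly integrable. Consequently,
$$\limsup_N\frac1M\sum_lE_{f_l,\boldsymbol\theta}\psi_N\le\alpha+E|\bar L-1|\le\alpha+\Big(\frac1{M^2}\sum_{l,l'}e^{K_{ll'}}-1\Big)^{1/2}.$$
As $t\to0$, the last term has a limit of at most $(e^{8\sigma^2}/M)^{1/2}$. Choose $M$ large and then $t$ small. This proves (ii). ∎

## Appendix C: Proof of Theorem 4

**Convergence of the transformation.** Fisher information is convex, so the density of $G$ satisfies Condition 2. Thus A.2 applies to the pilot sample, realized as the first $m$ terms of an i.i.d. sequence from $G$.

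For uniform order statistics, $U_{(r)}/r$ is a reverse martingale with mean $1/(m+1)$. Doob's inequality gives $P(U_{(r)}>Kr/m\text{ for some }r)\le1/K$. Apply this to both tails of all $d$ components of the pilot. We obtain an event $\mathcal A_m$ of probability at least $1-2d/K$ on which
$$G(|\widehat h_j|>t)\le2K\,\big|\{u:|\widehat s_j(\lceil mu\rceil)|>t\}\big|\qquad\text{for all }t>0\text{ and all }j. \tag{5}$$
Indeed, if $r$ scores exceed $t$, then $\{\widehat h_j>t\}$ has $G$-measure $1-U_{(m+1-r)}$. If $r\ge1$ scores lie below $-t$, then $\{\widehat h_j<-t\}$ has $G$-measure $U_{(r+1)}$.

Fix a typical path and any subsequence along which $\mathcal A_m$ occurs. By A.2, there is a further subsequence along which the scores converge in $L^2$ to some $Q\in\mathcal Q^*$. Then $\widehat h_j\to h_j:=Q_j\circ G_j$ holds $G$-almost everywhere. By (5), the $\widehat h_j^2$ are uniformly integrable. So the convergence holds in $L^2(G)$, and hence in each $L^2(P_i)$.

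**(a)** Condition on the pilot and its labels. The remaining observations are independent with laws $P_i$, and $n_i-m\le\tilde n_i\le n_i$. Along the subsequence, replacing $\widehat h$ by $h$ changes $\sqrt N(\widehat{\mathbf p}-\mathbf p)$ and the $\widehat{\mathbf V}_i$ by $o_P(1)$, uniformly in the $\tilde n_i$.

The covariance matrix of $h(\mathbf X)$ under $P_i$ is nonsingular, because the $Q_j$ are strictly increasing and $(G_j(X_j))_j$ has a density. The central limit theorem gives the conditional $\chi^2_{qd}$ limit.

Thus the distance between the conditional distribution function of $W_N(\mathbf C\mathbf p)$ and that of $\chi^2_{qd}$, multiplied by $\mathbb 1_{\mathcal A_m}$, tends to zero almost surely. Take expectations and let $K\to\infty$. Under $H_0^F$ we have $\mathbf C\mathbf p=\mathbf 0$ for every $\widehat h$, which gives the last claim.

**(b)** Under the local alternatives, each $P_i$ is at squared Hellinger distance $O(1/N)$ from $f$. The joint law of the labels and the pilot therefore differs from its null law by $O(\sqrt{m/N})$ in total variation. So we may take the pilot to be i.i.d. from $f$. Let $\mathbf J_N$ be the matrix of A.3, computed from the pilot.

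Along the subsequences above, $\mathbf J_N\to\mathbf J(Q)$. Under $\boldsymbol\theta=\mathbf 0$, replacing $\widehat h$ by $h$ changes $W_N(\mathbf 0)$ by $o_P(1)$. By contiguity, the same holds under $\boldsymbol\theta$. By Le Cam's third lemma, the limit law of $\sqrt N\,\mathbf C\widehat{\mathbf p}$ is normal with mean $(\mathbf H\otimes\boldsymbol\Gamma(Q))\boldsymbol\theta$ and covariance matrix $\mathbf H\boldsymbol\Lambda^{-1}\mathbf H'\otimes\mathbf V(Q)$.

The conditional power therefore tends to $\pi(\delta(\boldsymbol\eta;\mathbf J(Q)))$. Taking expectations and letting $K\to\infty$ gives Theorem 1(b) for $\widetilde\varphi_N$. The proof of Theorem 2(b) uses no other property of the test. ∎
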